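\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Fock-Goncharov coordinates and positivity for PU(2,1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\Pu}{\mathrm{PU}(2,1)}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\boX}{\mathcal X}
\newcommand{\bn}{\mathbf n}
\newcommand{\bo}{\mathbf o}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
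\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We give unconstrained coordinates, made of shears and angles, on the space of framed PU(2,1)-representations of a surface with $p$ punctures, and we use them to detect discreteness. In genus zero, one piecewise linear inequality on the angles defines an open set which does not depend on the triangulation and contains only discrete and faithful representations. This produces whole components of relative character varieties, homeomorphic to $\R^{2p-6}\times\C P^{2p-5}$, made of discrete, faithful and Zariski dense representations with non-maximal Toledo invariant. In positive genus, we show that no open condition on the angles alone implies discreteness and faithfulness.
\end{abstract}

\section{Introduction}

The theory of Fock and Goncharov \cite{FG} for a punctured surface and a split real Lie group has two parts. First, each ideal triangulation provides free coordinates on the space of framed representations. Second, simple inequalities on these coordinates define an open set, the positive part, which is the same for all triangulations and consists of discrete and faithful representations. For the non-split group PU(2,1), March\'e and Will \cite{MW} obtained a version of the first part: their main theorem is a bijection between the generic representations framed by flags and the solutions of a system of equations attached to the triangulation. They left the second part open. In this article we construct a positive part when the surface has genus zero, and we show why the genus matters.

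Let $\Sigma_{g,p}$ be an oriented surface of genus $g$ with punctures $x_1,\ldots,x_p$, where $p>0$ and $\chi=2-2g-p<0$. Its fundamental group is denoted by $\pi_{g,p}$, and $c_i$ is a loop around $x_i$ which has $x_i$ on its left. The lifts of the punctures form a dense subset $X$ of the oriented circle at infinity of the universal covering. A \emph{framed representation} is a pair $(\rho,\xi)$, where
\begin{itemize}
\item $\rho:\pi_{g,p}\to\Pu$ is a morphism,
\item $\xi:X\to\partial\HdC$ is a $\rho$-equivariant map, which amounts to the choice of a boundary fixed point for each $\rho(c_i)$.
\end{itemize}
We write $\fF_{g,p}$ for the space of such pairs modulo $\Pu$. Given an ideal triangulation $T$, the pair is \emph{generic} if $\xi$ takes distinct values at the two ends of every lifted edge. Generic pairs form an open subset $\fF^T_{g,p}$.

Set $\T=\R/2\pi\Z$, and for $\alpha\in\T$ let $|\alpha|\in[0,\pi]$ be the distance from $\alpha$ to $0$. We will use the following invariants, none of which depends on $T$ (see section \ref{coord}). Each $\rho(c_i)$ has a signed translation length $l_i\in\R$ and a rotation angle $\phi_i\in\T$. If $\A_t\in[-\pi/2,\pi/2]$ is the Cartan invariant of the image under $\xi$ of a face $t$ of $T$, the \emph{defect} of $(\rho,\xi)$ is
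$$D=\sum_t\eps_t\geq0,\qquad\mbox{where }\eps_t=\frac\pi2-\A_t.$$
Up to normalization, $2\pi|\chi|-2D$ is the Toledo invariant (see \cite{GP,BIW}). We say that $(\rho,\xi)$ is \emph{positive} if $\xi$ maps every positively ordered triple of $X$ to three distinct points with positive Cartan invariant. Finally, we put
$$\delta(\phi)=\min_S\Big|\pi+\sum_{i\in S}(\phi_i+\pi)\Big|,$$
where $S$ runs over the non-empty proper subsets of $\{1,\ldots,p\}$.

A \emph{decoration} of $T$ consists of a number $\eps_t\in[0,\pi]$ for each face, and of a shear $s\in\R$ and a bending angle $\theta\in\T$ for each edge. No equation is imposed. We call $(\eps,\theta)$ the \emph{angles} of the decoration. The space $\boX(T)$ is the space of decorations, up to an explicit identification which only occurs when some $\eps_t$ is $0$ or $\pi$ (definition \ref{defdeco}). Our main result is the following.

\begin{theo}\label{main}
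There is a universal constant $c>0$ such that the following holds for every ideal triangulation $T$ of $\Sigma_{g,p}$.
\begin{enumerate}
\item There is an explicit homeomorphism $\boX(T)\to\fF^T_{g,p}$. The set $\fF^T_{g,p}$ contains every framed representation which is faithful.
\item Assume $g=0$, and let $\fP\subset\fF_{0,p}$ be defined by
$$D<c\,\delta(\phi).$$
This is a non-empty open subset of $\fF^T_{0,p}$, independent of $T$. In coordinates, the inequality is piecewise linear in the angles and leaves all the shears free. Every element of $\fP$ is positive, discrete and faithful, and maps all non-peripheral elements to loxodromic isometries. It is Zariski dense if $D>0$, and convex cocompact if no $l_i$ vanishes.
\item Assume $g=0$. Let $l\in\R^p$, $\phi\in\T^p$ and $D$ satisfy $\sum_i(\phi_i+\pi)=3D$ in $\T$ and $0<D<c\,\delta(\phi)$. The elements of $\fP$ with these invariants form a space homeomorphic to
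$$\R^{2p-6}\times\C P^{2p-5}.$$
Forgetting $\xi$ identifies this space with a connected component of a relative character variety, that is, of the space of classes of representations for which the conjugacy classes of the $\rho(c_i)$ are prescribed.
\end{enumerate}
\end{theo}

For instance, the third part applies to any $l$, any $D\in(0,c]$ and $\phi_i=\pi+3D/p$. The case $l=0$ gives type preserving representations. The assumption on the genus cannot be removed.

\begin{theo}\label{nogo}
Assume $g\geq1$, and fix $T$ and $l\in\R^p$. For an open and dense set of angles $(\eps,\theta)$, there are shears with boundary lengths $l$ for which a simple closed curve has elliptic holonomy. Hence no non-empty open set of discrete and faithful elements of $\fF_{g,p}$ is stable under all the changes of shears that preserve the boundary lengths.
\end{theo}

What remains true in every genus is a criterion involving the shears, from which we will deduce the second part of theorem \ref{main}. To a closed curve $\gamma$ we attach its length $\ell(\gamma)$ in the hyperbolic surface with shear coordinates $s$, and an explicit integer combination $\omega(\gamma)\in\T$ of the $\theta$'s and the $\A_t$'s (see (\ref{lomega})).

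\begin{theo}\label{crit}
There is a universal constant $c_0\in(0,1/2]$ with the following property. Let $0<\delta\leq1$, and consider a decorated triangulation of $\Sigma_{g,p}$ such that $D\leq c_0\delta$ and
$$\ell(\gamma)+|\omega(\gamma)|\geq\delta$$
for every non-trivial simple closed curve $\gamma$, peripheral or not. Then the associated pair $(\rho,\xi)$ is positive, $\rho$ is discrete and faithful, and for all $\gamma\in\pi_{g,p}$ the translation length of $\rho(\gamma)$ is at least $\ell(\gamma)/2$.
\end{theo}

\begin{rem}
In \cite{MW}, a puncture carries a flag, that is, a boundary point together with a complex line through it. Forgetting the lines maps the chart of \cite{MW} into $\fF^T_{g,p}$. The complex lines through the fixed point of $\rho(c_i)$ form a copy of $\C$, on which $\rho(c_i)$ acts by an affine map with multiplier $e^{l_i/2+i\phi_i}$. The two kinds of framing are therefore equivalent when no $(l_i,\phi_i)$ is $(0,0)$. This holds on $\fP$, which is thus also an open subset of the space $\mathfrak R_{0,p}$ of \cite{MW}. Our chart includes in addition the non-vertical Heisenberg translations as boundary holonomies; these preserve no flag.
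\end{rem}

Let us compare these statements with earlier work. Guichard, Rogozinnikov and Wienhard \cite{GRW} have parametrized the transverse framed representations in any semi-simple group, using unipotent and Levi elements modulo conjugation. The first part of theorem \ref{main} is a normal form for their parameters in the case of PU(2,1), close to the coordinates used by Will \cite{Wi} when all the $\A_t$ vanish. The new content lies in the rest of theorem \ref{main} and in theorems \ref{nogo} and \ref{crit}. The positivity studied in \cite{GRW} does not exist for PU(2,1), and the maximal representations, for which $D=0$, all preserve a complex line \cite{Tol,BIW}.

The closest discreteness result is due to Will \cite{Wi}. He allows arbitrary shears on a bipartite triangulation, with $\A_t=0$ and one common bending angle in $[-\pi/2,\pi/2]$. This gives, in any genus, a family of dimension $3|\chi|+1$ which depends on $T$, whereas $\fP$ has the full dimension $8|\chi|$. Gusevskii and Parker \cite{GP} have constructed discrete, faithful and type preserving representations for all values of the Toledo invariant. Parker and Platis \cite{PP} have proved discreteness near each $\R$-Fuchsian representation of a closed surface. Families of dimension one and two have been described for the modular group by Falbel and Parker \cite{FP}, and for spheres with three cone points by Bot\'os and Grossi \cite{BG}. Projective spaces also occur as relative components for punctured spheres in the work of Deroin and Tholozan \cite{DT}, extended to SU$(m,n)$ by Tholozan and Toulisse \cite{TT}. Those components are compact and their simple closed curves are elliptic. We know of no earlier construction of the components in theorem \ref{main}. We do not compute the constant $c$, and $\fP$ does not contain all the discrete and faithful representations.

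Here is the plan of the article.
\begin{itemize}
\item Section \ref{geom} recalls the Cartan invariant and introduces the elementary isometries.
\item In section \ref{deco} we build the coordinates and write the holonomy of a path.
\item Section \ref{disc} contains the proof of theorem \ref{crit}. The key point is proposition \ref{short}, an estimate which is uniform in the surface, the triangulation and the shears.
\item We complete the proof of theorem \ref{main} in section \ref{sphere}, and prove theorem \ref{nogo} in section \ref{genus}.
\end{itemize}

\section{Complex hyperbolic geometry\label{geom}}

\subsection{Generalities}

Our reference is \cite{Go}. We write vectors of $\C^3$ as $\bn=(u,z,v)^T$, call $u$ and $v$ the \emph{outer} coordinates, and use the Hermitian form of signature $(2,1)$
$$\la\bn,\bn'\ra=2z\bar z'+i(u\bar v'-v\bar u').$$
In the chart $v=1$, the plane $\HdC$ is the domain $\Im u>|z|^2$. The complex line $z=0$ is the upper half-plane, with curvature $-1$, and we view SL$(2,\R)$ in U(2,1) through its action on the outer coordinates. The boundary points represented by $(1,0,0)^T$ and by $\bo=(0,0,1)^T$ are called $\infty$ and $0$. Set
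$$H_+(z)=\mat{0&2i\bar z&0\\0&0&z\\0&0&0},\qquad H_-(z)=\mat{0&0&0\\z&0&0\\0&-2i\bar z&0},$$
and let $E_+$ and $E_-$ be the elementary matrices whose only non-zero entry is a $1$ in position $(1,3)$ and $(3,1)$ respectively. For $a,s\in\R$, $z\in\C$ and $\theta\in\T$, the following matrices lie in U(2,1):
$$U_\pm(a,z)=\exp\big(aE_\pm+H_\pm(z)\big)=1+H_\pm(z)+(a\pm i|z|^2)E_\pm,$$
$$\Delta(s,\theta)=\mat{e^{s/2}&0&0\\0&e^{i\theta}&0\\0&0&e^{-s/2}},\qquad W=\mat{0&0&-1\\0&-i&0\\1&0&0}.$$
They satisfy $W^2=-1$, $W\Delta(s,\theta)=\Delta(-s,\theta)W$ and
\begin{equation}\label{conj}
\Delta(s,\theta)\,U_\pm(a,z)\,\Delta(s,\theta)^{-1}=U_\pm(e^{\pm s}a,e^{\pm s/2+i\theta}z).
\end{equation}
Conjugation by $W$ exchanges the groups $U_+$ and $U_-$. An element of $\Pu$ fixing $\infty$ is written uniquely as $U_+(a,z)\Delta(s,\theta)$. Such elements form a solvable group, and $(s,\theta)$ is invariant under conjugation in this group. Those which also fix $0$ are the $\Delta(s,\theta)$.

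\subsection{Invariant of three points}

The Cartan invariant of three distinct boundary points is
$$\A(n_1,n_2,n_3)=\arg\big(-\la\bn_1,\bn_2\ra\la\bn_2,\bn_3\ra\la\bn_3,\bn_1\ra\big)\in[-\pi/2,\pi/2].$$
It classifies such triples up to $\Pu$. Extended by $0$ to the other triples, it is an alternating cocycle (chapter 7 of \cite{Go}). Thus $\eps=\pi/2-\A\geq0$ satisfies
\begin{equation}\label{cocycle}
\eps(n_1,n_2,n_3)+\eps(n_1,n_3,n_4)=\eps(n_1,n_2,n_4)+\eps(n_2,n_3,n_4).
\end{equation}
If $n$ is represented by a null vector with $uv\neq0$, then $\eps(\infty,0,n)=\arg(u/v)$. Our standard triple with invariant $\eps\in[0,\pi]$ is $(\infty,0,m_\eps)$, where $m_\eps$ is represented by $(e^{i\eps},\sqrt{\sin\eps},1)^T$. Its stabilizer is trivial when $0<\eps<\pi$, and consists of the $\Delta(0,\alpha)$ otherwise.

\subsection{Elementary isometries}

\begin{lem}\label{elem}
For $\eps\in[0,\pi]$ and $\A=\pi/2-\eps$, set
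$$L_\eps=U_+(\cos\eps,\sqrt{\sin\eps})\,\Delta(0,-\A),\qquad R_\eps=U_-(\cos\eps,e^{-i\eps}\sqrt{\sin\eps})\,\Delta(0,\A).$$
The isometry $K_\eps=L_\eps W$ maps $(\infty,0,m_\eps)$ to $(m_\eps,\infty,0)$. In $\Pu$, one has $K_\eps^3=1$ and $K_\eps^{-1}W=R_\eps$.
\end{lem}

\begin{proof}
The isometry $L_\eps$ fixes $\infty$ and maps $0$ to $m_\eps$. The point $\Delta(0,-\A)Wm_\eps$ is represented by $(-e^{-i\eps},-\sqrt{\sin\eps},1)^T$, which $U_+(\cos\eps,\sqrt{\sin\eps})$ sends to $\bo$. This proves the first claim. It gives $K_\eps^3=1$ for $0<\eps<\pi$, hence for all $\eps$ by continuity. Finally, $K_\eps^{-1}W=W^{-1}L_\eps^{-1}W$ has the form $U_-(a,z)\Delta(0,\A)$ and maps $\infty$ to $m_\eps$. This determines $a$ and $z$.
\end{proof}

\section{Decorated triangulations and framed representations\label{deco}}

\subsection{The coordinates\label{coord}}

Let $T$ be an ideal triangulation, possibly with self-folded faces. It has $2|\chi|$ faces and $3|\chi|$ edges. Its lift $\widehat T$ has vertex set $X$, and the dual graph of $\widehat T$ is a tree on which $\pi_{g,p}$ acts freely. Faces of $\widehat T$ are written $(x,y,w)$ in positive cyclic order. An oriented edge $xy$ is always crossed with $x$ on the left, so that crossing it leads into $(x,y,w)$.

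Given $(\rho,\xi)$, conjugate $\rho(c_i)$ so that its chosen fixed point is $\infty$. It becomes $U_+(a,z)\Delta(l_i,\phi_i)$, and this defines $l_i$ and $\phi_i$. By (\ref{cocycle}), the defect $D$ is unchanged by a flip. Any two ideal triangulations are connected by flips, so $D$ is independent of $T$.

\begin{defi}\label{defdeco}
A decoration of $T$ is a triple $(\eps,s,\theta)$, where $\eps$ is a $[0,\pi]$-valued function on the faces, $s$ is a real function on the edges, and $\theta$ is a $\T$-valued function on the oriented edges with $\theta_{yx}=-\theta_{xy}$.

If $\alpha$ is a $\T$-valued function on the faces, $d\alpha$ takes the value $\alpha_t-\alpha_{t'}$ on an edge crossed from $t'$ into $t$. We identify $(\eps,s,\theta)$ and $(\eps,s,\theta+d\alpha)$ when $\alpha$ is supported on the faces where $\eps\in\{0,\pi\}$. The quotient space is $\boX(T)$.
\end{defi}

\begin{proof}[Proof of theorem \ref{main}, part 1]
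Let $(\rho,\xi)$ be generic. By lemma \ref{elem}, we can choose equivariantly, for each ordered face $t=(x,y,w)$, an isometry $f(x,y,w)$ mapping $(\infty,0,m_{\eps_t})$ to $(\xi(x),\xi(y),\xi(w))$, in such a way that
\begin{equation}\label{face}
f(w,x,y)=f(x,y,w)K_{\eps_t}.
\end{equation}
For adjacent faces $(x,y,w)$ and $(y,x,w')$, there is a unique pair $(s_{xy},\theta_{xy})$ with
\begin{equation}\label{edge}
f(x,y,w)=f(y,x,w')\,W\Delta(s_{xy},\theta_{xy}).
\end{equation}
The inverse of $W\Delta(s,\theta)$ in $\Pu$ is $W\Delta(s,-\theta)$, so we obtain a decoration. The only freedom is to multiply $f$ on the right by $\Delta(0,\alpha_t)$ on the faces where $\eps_t\in\{0,\pi\}$; there, $\Delta(0,\alpha_t)$ commutes with $K_{\eps_t}$. This adds $d\alpha$ to $\theta$.

Conversely, take a decoration. Since $K_\eps^3=1$ and the dual graph is a tree, (\ref{face}) and (\ref{edge}) have a solution $f$, unique up to left multiplication. By uniqueness, $f\circ\gamma=\rho(\gamma)f$ for a morphism $\rho$. The point $\xi(x)=f(x,y,w)\infty$ only depends on $x$, because $K_\eps W\Delta(s,\theta)$ fixes $\infty$. The pair $(\rho,\xi)$ is generic, and the two constructions are mutually inverse.

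The map $\boX(T)\to\fF^T_{g,p}$ is continuous. Its target is locally compact and Hausdorff, as $\Pu$ acts properly on triples of distinct points. The functions $\eps$ and $s$ are continuous on the target, $e^s$ being the modulus of a cross-ratio, and $\theta$ ranges in a compact set. The map is therefore proper, hence a homeomorphism.

Finally, the stabilizers of two distinct points $x,y\in X$ generate a non-abelian free group. If $\xi(x)=\xi(y)$, its image is solvable, and $\rho$ is not faithful.
\end{proof}

\subsection{Holonomy along a path}

A \emph{path} is a sequence $e_0,t_1,e_1,\ldots,t_n,e_n$ of edges and faces of $\widehat T$, crossed in this order without backtracking. Its $j$-th \emph{step} is $(e_{j-1},t_j,e_j)$. We set $\nu_j=+1$ if the common vertex of $e_{j-1}$ and $e_j$ is on the left (a left turn), and $\nu_j=-1$ otherwise. We write $\eps_j,\A_j,s_j,\theta_j$ for the invariants of $t_j$ and $e_j$.

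If $e_j=xy$, let $f_j=f(x,y,w)$. By (\ref{face}), (\ref{edge}) and lemma \ref{elem}, $f_{j-1}^{-1}f_j$ equals $L_{\eps_j}\Delta(s_j,\theta_j)$ for a left turn and $R_{\eps_j}\Delta(s_j,\theta_j)$ for a right turn. We now move the diagonal factors to the right. Choose any $(\sigma_0,\psi_0)\in\R\times\T$ and put
$$\sigma_j=\sigma_{j-1}+s_j,\qquad\psi_j=\psi_{j-1}+\theta_j-\nu_j\A_j,\qquad h_j=f_j\,\Delta(\sigma_j,\psi_j)^{-1}.$$
The \emph{weight} of the $j$-th step is $a_j=e^{\nu_j\sigma_{j-1}}$. Let
$$z_j=\sqrt{a_j\sin\eps_j}\;e^{i\psi_{j-1}}\ \mbox{ if }\nu_j=1,\qquad z_j=\sqrt{a_j\sin\eps_j}\;e^{i(\psi_{j-1}-\eps_j)}\ \mbox{ if }\nu_j=-1,$$
and write $Z_j=H_{\nu_j}(z_j)$, $E_j=E_{\nu_j}$. Relation (\ref{conj}) gives $h_j=h_{j-1}U_j$, where
\begin{equation}\label{step}
U_j=U_{\nu_j}(a_j\cos\eps_j,z_j)=1+Z_j+a_je^{i\nu_j\eps_j}E_j.
\end{equation}
We denote by $a_+$ and $a_-$ the total weights of the left and of the right turns. Adding $\sigma$ to $\sigma_0$ conjugates all the $U_j$ by $\Delta(\sigma,0)$ and multiplies $a_\pm$ by $e^{\pm\sigma}$. We call this operation \emph{rescaling}.

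An element $\gamma\neq1$ of $\pi_{g,p}$ has an axis in the dual tree. If one period of this axis consists of the steps $1,\ldots,q$, we set
\begin{equation}\label{lomega}
l(\gamma)=\sum_{j=1}^qs_j,\qquad\omega(\gamma)=\sum_{j=1}^q(\theta_j-\nu_j\A_j).
\end{equation}
Then $\rho(\gamma)$ is conjugate to
\begin{equation}\label{hol}
M=U_1\cdots U_q\,\Delta\big(l(\gamma),\omega(\gamma)\big).
\end{equation}
The element $\gamma$ is peripheral exactly when all its turns are on the same side. The loop $c_i$ only turns left, so that $l_i=l(c_i)$ and $\phi_i=\omega(c_i)$.

\begin{lem}\label{forms}
The linear forms $l_1,\ldots,l_p$ of the shears are independent. If $\gamma$ is simple and not peripheral, $l(\gamma)$ is not in their span.
\end{lem}

\begin{proof}
The coefficient of $\sum b_il_i$ on an edge joining $x_i$ to $x_k$ is $b_i+b_k$. If all the coefficients vanish, the three sides of each face give $b=0$. If $\sum b_il_i=l(\gamma)$, the curve $\gamma$, in minimal position, crosses such an edge $b_i+b_k$ times. It therefore cuts every corner at $x_i$ exactly $b_i$ times. Some $b_i$ is positive, and the innermost arcs at $x_i$ close up into a loop around $x_i$. This loop is $\gamma$, a contradiction.
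\end{proof}

\subsection{The Fuchsian shadow}

For the decoration $(0,s,0)$, all the elementary isometries preserve the half-plane $z=0$. We get a representation $\rho^0$ in PSL$(2,\R)$, which we call the \emph{shadow} of $\rho$. On the half-plane, the formulas above hold with $U_j$ replaced by
$$U_j^0=1+a_jE_j$$
and $\Delta(s,\theta)$ replaced by $\Delta(s,0)$. We write $h_j^0$ and $M^0$ accordingly. The translation length of $\rho^0(\gamma)$ is $\ell(\gamma)$. If $\gamma$ is not peripheral, the four outer entries of $M^0$ are positive, so that $\ell(\gamma)>0$. We use two classical facts.

\begin{itemize}
\item \emph{Shear coordinates} (Thurston, see \cite{FG2}). The representation $\rho^0$ is the holonomy of a complete hyperbolic structure on $\Sigma_{g,p}$, whose $i$-th end is a cusp if $l_i=0$ and a funnel with boundary length $|l_i|$ otherwise. For given $l\in\R^p$, every such structure is obtained.
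\item \emph{The Margulis and collar lemmas} (see \cite{Bu}). There is a universal $\eta\in(0,1/8]$ such that, for every oriented complete hyperbolic surface, the deck transformations moving a given point by at most $8\eta$ are all powers of one element represented by a simple closed curve.
\end{itemize}

\section{A discreteness criterion\label{disc}}

In this section we work under the assumptions of theorem \ref{crit}, and set
$$\kappa=\sqrt{D/\delta},\qquad\mbox{so that }\sqrt D\leq\kappa\leq\sqrt{c_0}.$$
The letter $C$ and the symbol $O$ refer to universal constants, and $c_0$ is taken small in terms of them. Matrices carry the operator norm. We will use the following consequence of a telescoping sum: if $\sum\|G^0_j-1\|\leq1$ and $\sum\|G_j-G_j^0\|\leq1$, then
\begin{equation}\label{tele}
\Big\|\prod G_j-\prod G_j^0\Big\|\leq e^2\sum\|G_j-G_j^0\|.
\end{equation}

\subsection{Paths of small weight}

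\begin{prop}\label{short}
If a path has total weight $\sum a_j\leq2\eta$, then
$$\|U_1\cdots U_n-U_1^0\cdots U_n^0\|\leq C\kappa.$$
\end{prop}

The difficulty is that $\|Z_j\|$ has order $\sqrt{a_j\eps_j}$, while $n$ is not bounded. Away from the thin part of the shadow, the weights decay geometrically; this kind of estimate is familiar from the theory of geodesic laminations (see \cite{Bo}). In the thin part they need not decay, and we use cancellations produced by $\omega$.

\begin{proof}
By (\ref{step}) we have
\begin{equation}\label{first}
U_j=U_j^0+Z_j+O(Da_j).
\end{equation}
For a set $I$ of indices, write $a(I)=\sum_Ia_j$ and $S(I)=\sum_I\|Z_j\|$.

\medskip\noindent\emph{1. Sets without twins.} The \emph{type} of a step is its orbit under $\pi_{g,p}$. There are six types for each face of $T$. Call two indices $j\neq k$ \emph{twins} if their steps have the same type and $|\sigma_{j-1}-\sigma_{k-1}|\leq4\eta$.

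Suppose that $I$ contains no pair of twins, and let $I_\tau$ be the set of its indices of type $\tau$. The numbers $\log a_j$, $j\in I_\tau$, are $4\eta$-separated. Comparison with a geometric series gives $\sum_{I_\tau}\sqrt{a_j}\leq C\sqrt{a(I_\tau)}$. Denoting by $\eps_\tau$ the invariant of the face of $\tau$, we get from the Cauchy-Schwarz inequality
\begin{equation}\label{notwin}
S(I)\leq C\sum_\tau\sqrt{\eps_\tau\,a(I_\tau)}\leq C\sqrt{6D\,a(I)}.
\end{equation}
If the path has no twins, the result follows from (\ref{tele}), (\ref{first}) and (\ref{notwin}). We assume from now on that it has some.

\medskip\noindent\emph{2. Location of the twins.} Let $o_j$ be the image of the point $i$ of the half-plane under $h_j^0$. Then $d(o_{j-1},o_j)\leq a_j$. If $\gamma$ maps the oriented edge $e_j$ to $e_k$, then $\rho^0(\gamma)h_j^0=h_k^0\Delta(\sigma_k-\sigma_j,0)$, and so
\begin{equation}\label{move}
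d\big(\rho^0(\gamma)o_j,o_k\big)=|\sigma_k-\sigma_j|.
\end{equation}
An element mapping a step to one of its twins thus moves $o_0$ by at most $2\eta+4\eta+2\eta$. All these elements are therefore powers of one simple element $\gamma_0$.

If $\gamma$ maps step $j$ to step $k>j$, the translates of the steps $j,\ldots,k-1$ under the powers of $\gamma$ follow one another without backtracking. They form the axis of $\gamma$, which is that of $\gamma_0$. Let $J$ be the interval of indices whose steps lie on this axis, and $q$ the period of $\gamma_0$. We orient $\gamma_0$ so that it translates in the direction of the path. We have shown that twins lie in $J$ and differ by a multiple of $q$.

Cut $J$ into consecutive intervals $I_1,\ldots,I_m$ of length $q$, followed by a shorter remainder. Then (\ref{notwin}) applies to each $I_k$, to the remainder, and to the complement of $J$. If $m\leq4/\delta$, the Cauchy-Schwarz inequality gives
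$$\sum_{j=1}^n\|Z_j\|\leq C\sqrt{D(m+2)}\leq C\kappa,$$
and we conclude as before. We now assume $m>4/\delta$.

\medskip\noindent\emph{3. Cancellation.} Choose $k_0$ with $a(I_{k_0})\leq1/m<\delta/4$. By (\ref{move}), we have $\ell(\gamma_0)\leq|l(\gamma_0)|+\delta/4$. The assumption on simple curves yields $|l(\gamma_0)|+|\omega(\gamma_0)|\geq3\delta/4$. Hence the numbers
$$\Lambda_\pm=e^{\pm l(\gamma_0)/2+i\omega(\gamma_0)}\qquad\mbox{satisfy}\qquad|\Lambda_\pm-1|\geq\delta/C.$$
When $j$ and $j+q$ belong to $J$, their steps have the same type and $z_{j+q}=\Lambda_{\nu_j}z_j$. Let $J'=I_1\cup\cdots\cup I_{m-1}=\{j_0+1,\ldots,j_1\}$. For $j_0\leq j\leq j_1$, set
$$B_j=\sum_{r=j+1}^{j+q}H_{\nu_r}\Big(\frac{z_r}{\Lambda_{\nu_r}-1}\Big).$$
The maps $H_\pm$ are additive, so that
$$B_j-B_{j-1}=Z_j\qquad(j\in J').$$
For $j\in I_k$ and $k<m$, both $\|B_j\|$ and $\|B_{j-1}\|$ are at most $C\big(S(I_k)+S(I_{k+1})\big)/\delta$. Using (\ref{notwin}), we obtain
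\begin{equation}\label{quad}
\sum_{j\in J'}\|Z_j\|\big(\|B_j\|+\|B_{j-1}\|\big)\leq\frac C\delta\sum_{k=1}^mS(I_k)^2\leq C\kappa^2.
\end{equation}
The left-hand side bounds the total variation of $j\mapsto\|B_j\|^2$. Moreover, for the index $j$ just before $I_{k_0}$, we have $\|B_j\|\leq CS(I_{k_0})/\delta\leq C\kappa$. It follows that $\|B_j\|\leq C\kappa$ for all $j$.

\medskip\noindent\emph{4. Conclusion.} For $j\in J'$, relation (\ref{first}) gives
$$(1+B_{j-1})U_j-U_j^0(1+B_j)=B_{j-1}Z_j+a_j(B_{j-1}E_j-E_jB_j)+O(Da_j).$$
By (\ref{quad}), the matrices $U'_j=(1+B_{j-1})U_j(1+B_j)^{-1}$ satisfy $\sum_{J'}\|U'_j-U_j^0\|\leq C\kappa$. Thus, by (\ref{tele}),
$$\prod_{J'}U_j=(1+B_{j_0})^{-1}\Big(\prod_{J'}U'_j\Big)(1+B_{j_1})=\prod_{J'}U^0_j+O(\kappa).$$
The other indices form three sets without twins. They contribute an error $O(\sqrt D)$ by (\ref{first}) and (\ref{notwin}).
\end{proof}

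\subsection{Arbitrary paths}

Consider a path whose last step is a left turn. The map $t\mapsto U_\pm(ta,tz)$ is a one-parameter group, so we may cut a step into \emph{fractions} $U_{\nu_j}(ta_j\cos\eps_j,tz_j)$ with $0<t\leq1$. Such a fraction has weight $ta_j$ and shadow $1+ta_jE_j$. If its weight is at most $1$, it differs from its shadow by $O(\sqrt D)$, since $|tz_j|^2\leq D$.

Run along the path, and cut each time the product $a_+a_-$, computed since the previous cut, reaches $\eta^2$. Each such piece has weight at least $2\eta$, so the process ends. We obtain
\begin{equation}\label{blocks}
U_1\cdots U_n=G_1\cdots G_k\,G_{k+1}.
\end{equation}
The \emph{full blocks} $G_1,\ldots,G_k$ satisfy $a_+a_-=\eta^2$. The \emph{last block} $G_{k+1}$, which contains the end of the last step, satisfies $a_+>0$ and $a_+a_-\leq\eta^2$. Each block $G$ can be rescaled so that $a_+=\eta$ and $a_-\leq\eta$. It consists of a path and of at most two fractions, so proposition \ref{short} shows that after this rescaling
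\begin{equation}\label{close}
\|G-G^0\|\leq C\kappa,
\end{equation}
where $G^0\in\mathrm{SL}(2,\R)$ is its shadow.

We now use an invariant cone, as in complex versions of the Perron-Frobenius theorem (see \cite{Ru}). Fix $\beta\in(0,\pi/8]$ with $\cos\beta\geq(1+\eta)^{-1/4}$. Let $\mathcal C$ be the set of null vectors with $uv\neq0$ and $0\leq\arg(u/v)<\beta$. We write $|\bn|=(|u|,|v|)^T$, and compare such vectors entry by entry.

\begin{lem}\label{cone}
Suppose either that $G$ is a full block and $\bn\in\mathcal C$, or that $G$ is the last block and $\bn=\bo$. Then
$$G\bn\in\mathcal C\qquad\mbox{and}\qquad|G\bn|\geq(1+\eta)^{-1/2}\,G^0|\bn|.$$
\end{lem}

\begin{proof}
The statement is invariant under rescaling, so we may assume $a_+=\eta$ and (\ref{close}). We may also assume $|u|+|v|=1$, which implies $|z|\leq1$. Let $u',v'$ be the outer coordinates of $G^0\bn$.

For a full block, the four entries of $G^0$ lie in $[\eta,2]$. The arguments of $u$ and $v$ differ by at most $\beta$, so that $|G^0\bn|\geq\cos\beta\;G^0|\bn|$. In particular $|u'|$ and $|v'|$ are at least $\eta\cos\beta$. A matrix of SL$(2,\R)$ with positive entries maps the closed sector $0\leq\arg\leq\beta$ of the Riemann sphere, with $0$ and $\infty$ included, into the subset $0\leq\arg<\beta$ of $\C\setminus\{0\}$. By compactness, $0\leq\arg(u'/v')\leq\beta'$ for a universal $\beta'<\beta$. For the last block, $u'$ and $v'$ lie in $[\eta,2]$, and the same estimates hold.

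In both cases, $G\bn$ is a null vector at distance $O(\kappa)$ from $G^0\bn$. The lemma follows when $c_0$ is small enough.
\end{proof}

\subsection{Proof of theorem \ref{crit}}

\noindent\emph{Positivity.} Let $xy$ be an edge of $\widehat T$, and let $w\in X$ be any point such that $(x,y,w)$ is positively ordered. Take the path from $e_0=xy$ to the first face having $w$ as a vertex, and end it with a left turn in that face. Then $h_0$ maps $(\infty,0)$ to $(\xi(x),\xi(y))$, and $\xi(w)=h_n(0)$. By (\ref{blocks}) and lemma \ref{cone}, the vector $U_1\cdots U_n\bo$ lies in $\mathcal C$. So the three points are distinct, and
\begin{equation}\label{edgepos}
\eps\big(\xi(x),\xi(y),\xi(w)\big)<\pi/8.
\end{equation}
Two points of $X$ which are not joined by an edge lie on opposite sides of some edge. The Cartan invariants they form with this edge have opposite signs. Hence $\xi$ is injective.

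Let $(w_1,w_2,w_3)$ be a positively ordered triple. Choose a finite polygon of $\widehat T$ having these points among its vertices. Colour its vertices according to the arcs $[w_1,w_2)$, $[w_2,w_3)$ and $[w_3,w_1)$. Sperner's lemma provides a face with one vertex in each arc. The polygon spanned by this face and by the $w_i$ is a union of at most four triangles, each having a side in $\widehat T$. It also has a triangulation containing $(w_1,w_2,w_3)$. By (\ref{cocycle}), the sum of the invariants $\eps$ is the same for both triangulations. As $\eps\geq0$, (\ref{edgepos}) gives $\eps(\xi(w_1),\xi(w_2),\xi(w_3))<\pi/2$. Thus $(\rho,\xi)$ is positive.

\medskip\noindent\emph{Discreteness.} The representation is faithful because $\xi$ is injective. Suppose that $\rho(\gamma_n)\to1$, with the $\gamma_n$ pairwise distinct. The group $\pi_{g,p}$ acts on the circle at infinity as a Fuchsian lattice. After extraction, there are therefore points $b_\pm$ of the circle such that $\gamma_nw\to b_+$ for all $w\neq b_-$. Choose $x,y,w$ in $X\setminus\{b_+,b_-\}$ with $(x,y,w)$ positively ordered and $(x,y,b_+)$ negatively ordered. For large $n$, positivity gives
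$$\A\big(\xi(x),\xi(y),\rho(\gamma_n)\xi(w)\big)<0.$$
But these numbers tend to $\A(\xi(x),\xi(y),\xi(w))>0$, a contradiction.

\medskip\noindent\emph{Lengths.} If $\gamma$ is peripheral, $\rho(\gamma)$ and $\rho^0(\gamma)$ both have translation length $|l(\gamma)|$. Otherwise, choose a period of $\gamma$ ending with a left turn, let $M$ be as in (\ref{hol}), and cut the path made of $m$ periods as in (\ref{blocks}). Lemma \ref{cone} gives
$$\|M^m\bo\|\geq(1+\eta)^{-(k+1)/2}\,\|(M^0)^m\bo\|.$$
On vectors with $u,v>0$, the shadow of a full block multiplies $uv$ by at least $(1+\eta)^2$, since $(u+\eta v)(v+\eta u)\geq(1+\eta)^2uv$. The other factors of $(M^0)^m$ do not decrease $uv$. Hence $(1+\eta)^k\leq\|(M^0)^m\|$. As $M^0$ has positive entries, $\|(M^0)^m\|$ and $\|(M^0)^m\bo\|$ are both comparable to $e^{m\ell(\gamma)/2}$ when $m\to\infty$. So the spectral radius of $M$ is at least $e^{\ell(\gamma)/4}$. The translation length is twice the logarithm of the spectral radius, and the proof is complete.\qed

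\section{Punctured spheres\label{sphere}}

We assume here that $g=0$. Then $T$ has $2p-4$ faces and $3p-6$ edges.

\subsection{Controlling the rotation of simple curves}

Together, the loops $c_i$ cut each corner once and cross each edge once in each direction. So $\sum\phi_i=-3\sum\A_t$, that is,
\begin{equation}\label{sum}
\sum_{i=1}^p(\phi_i+\pi)=3D\quad\mbox{in }\T.
\end{equation}

\begin{lem}\label{planar}
Let $\gamma$ be a non-trivial simple closed curve, and $S$ the set of punctures on its left. Then
$$\omega(\gamma)=\pi+\sum_{i\in S}(\phi_i+\pi)-3D'\quad\mbox{for some }D'\in[0,D].$$
In particular, $|\omega(\gamma)|\geq\delta(\phi)-3D$.
\end{lem}

\begin{proof}
Put $\gamma$ in minimal position with respect to $T$. It cuts each face into one central piece, which meets the three sides, and other pieces, which meet two sides. Let $S'$ be the set of faces whose central piece is on the left of $\gamma$. The left side of $\gamma$ is a disk with $|S|$ punctures. It retracts onto the graph dual to its pieces, which has $|S'|$ trivalent vertices and whose other vertices are bivalent. Comparing Euler characteristics, we get $|S'|=2|S|-2$.

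The algebraic number of crossings of an oriented edge $xy$ by $\gamma$ is $1_S(x)-1_S(y)$. In the corner of a face $t$ at a vertex $x$, the number of left turns minus the number of right turns is $1_S(x)-1_{S'}(t)$. Inserting these numbers in (\ref{lomega}) yields
$$\omega(\gamma)=\sum_{i\in S}\phi_i+3\sum_{t\in S'}\A_t=\sum_{i\in S}\phi_i+3\pi(|S|-1)-3\sum_{t\in S'}\eps_t.$$
This is the required formula. The set $S$ is non-empty and proper because $\gamma$ is non-trivial.
\end{proof}

\subsection{The positive part}

\begin{proof}[Proof of theorem \ref{main}, part 2]
Take $c=c_0/4\leq1/8$. On $\fP$ we have $D<\pi/8$. A face with two equal vertices has $\eps=\pi/2$, so $\fP\subset\fF^T_{0,p}$ for every $T$. In this chart, $D$ and the $\phi_i$ are affine functions of the angles. Hence $\fP$ is open and has the stated form. The proof of part 3 below shows that it is non-empty.

By lemma \ref{planar}, every non-trivial simple curve satisfies $|\omega(\gamma)|\geq\delta(\phi)/4$. Theorem \ref{crit} thus applies with $\delta=\delta(\phi)/4$, whatever the shears. It gives positivity, discreteness and faithfulness, and shows that non-peripheral elements are loxodromic.

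Suppose that no $l_i$ vanishes. Then $\rho^0$ is convex cocompact, so $\ell(\gamma)$ is bounded below by a positive multiple of the cyclically reduced word length of $\gamma$. By theorem \ref{crit}, so is the translation length of $\rho(\gamma)$. For a word hyperbolic group, this property implies that orbit maps are quasi-isometric embeddings \cite{DGLM}. Hence $\rho$ is convex cocompact.

Finally, a non-elementary discrete subgroup of $\Pu$ which is not Zariski dense preserves a complex line or an $\R$-plane \cite{CG}. The boundary of this subspace would contain the limit set, hence $\xi(X)$. Each $\eps_t$ would then be $0$, $\pi/2$ or $\pi$, which is impossible when $0<D<\pi/8$.
\end{proof}

\subsection{Components of relative character varieties}

\begin{proof}[Proof of theorem \ref{main}, part 3]
Let $Y$ be the subset of $\fP$ with invariants $(l,\phi,D)$. We first determine its topology. By lemma \ref{forms}, the shears range over an affine space of dimension $2p-6$. The function $\eps$ ranges over the simplex $\{\eps_t\geq0,\ \sum\eps_t=D\}$. Given $\eps$, the conditions on $\theta$ are
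$$\sum_{\mathrm{edges\ crossed\ by\ }c_i}\theta=\phi_i+\sum_{\mathrm{corners\ at\ }x_i}\A_t\qquad(1\leq i\leq p).$$
They prescribe the coboundary of the $1$-cochain $\theta$ on the cell decomposition of the sphere dual to $T$. The right-hand sides add up to zero, by our assumption on $\phi$ and $D$. We may lift them to real affine functions of $\eps$ with zero sum, and so find a solution $\theta(\eps)$ depending continuously on $\eps$. Since $H^1(S^2,\T)=0$, the solutions are the $\theta(\eps)+d\alpha$, where $\alpha$ is unique up to a constant. Consider the map
$$\big(\eps,\theta(\eps)+d\alpha\big)\longmapsto\big[\sqrt{\eps_t}\,e^{i\alpha_t}\big]_t\in\C P^{2p-5}.$$
It is continuous and onto, its source is compact, and its fibres are the equivalence classes of definition \ref{defdeco}. Thus $Y$ is homeomorphic to $\R^{2p-6}\times\C P^{2p-5}$.

Next, the conjugacy class of $\rho(c_i)$ is constant on $Y$. If $l_i\neq0$, it is the class of $\Delta(l_i,\phi_i)$. Suppose $l_i=0$. As $|\phi_i|\geq\delta(\phi)>0$, the isometry $\rho(c_i)$ is conjugate to $U_+(a,0)\Delta(0,\phi_i)$, where $a$ depends continuously on the decoration. We have $a\neq0$ because $\rho$ is discrete and faithful. The class only depends on the sign of $a$, which is constant since $Y$ is connected.

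Let $V$ be the space of all representations with these peripheral classes. Frame $\rho\in V$ by the attracting, repelling or unique fixed point of $\rho(c_i)$, according as $l_i$ is positive, negative or zero. This framing is continuous in $\rho$, and it is the only one with invariants $(l,\phi)$. It remains to show that the set $V'\subset V$ of those $\rho$ whose framed class lies in $Y$ is open and closed.

Genericity is an open condition, and $D$ is continuous on generic pairs. By (\ref{sum}), $D$ is then locally constant on the generic part of $V$. So $V'$ is open. A limit of discrete and faithful representations of a non-abelian free group in a linear Lie group is discrete and faithful \cite{GM}. A limit of elements of $V'$ is therefore generic, by part 1. It has the same defect, so $V'$ is closed.
\end{proof}

\section{Surfaces of positive genus\label{genus}}

On a non-separating curve, $\omega$ is not controlled by the boundary holonomy. We show that pinching such a curve creates elliptic elements when $\omega$ is small and non-zero.

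\begin{proof}[Proof of theorem \ref{nogo}]
Regular elliptic isometries form an open set. It is thus enough to prove that every non-empty open set $\mathcal O$ of angles, with $0<\eps_t<\pi$, contains a point for which suitable shears make a simple curve regular elliptic.

\medskip\noindent\emph{1. Choice of the curve.} Let $\gamma$ be simple and non-separating. The coefficients of the $\theta$'s in $\omega(\gamma)$ are the algebraic numbers of crossings of the edges. They are coprime, because the homology class of $\gamma$ is primitive. So the equation $\omega(\gamma)=0$ defines a connected analytic hypersurface $\mathcal H$ in $(0,\pi)^{2|\chi|}\times\T^{3|\chi|}$. As $g\geq1$, we can choose $\gamma$ with one coefficient so large that $\mathcal H$ meets $\mathcal O$.

\medskip\noindent\emph{2. Pinching.} Choose a sequence of shears, with boundary lengths $l$, along which $\ell(\gamma)\to0$. For one period of $\gamma$, expanding the product $M^0$ gives
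$$2\cosh\big(\ell(\gamma)/2\big)\geq2\cosh\big(l(\gamma)/2\big)+e^{-|l(\gamma)|/2}a_+a_-.$$
Hence $l(\gamma)\to0$ and $a_+a_-\to0$. Rescale so that $a_+=a_-=r^2$, with $r\to0$, and take $\psi_0=0$. After extraction, each $a_j/r^2$ has a limit $b_j\geq0$. Then $z_j/r$ has a limit $\zeta_j$, which is an analytic function of the angles. Put
$$\zeta_\pm=\sum_{\nu_j=\pm1}\zeta_j.$$
At the point $\eps=\pi/2$, $\theta=0$ of $\mathcal H$, all the $\psi_j$ vanish, and $|\zeta_\pm|=\sum_{\nu_j=\pm1}\sqrt{b_j}>0$. By analyticity, $\zeta_+\zeta_-\neq0$ at some point of $\mathcal H\cap\mathcal O$. We take angles close to this point, with $\omega=\omega(\gamma)\neq0$, and we set
$$\tau=2\cot(\omega/2)\Re(\bar\zeta_+\zeta_-).$$
By lemma \ref{forms}, we can modify the shears by an amount tending to $0$, keeping the $l_i$ fixed, so that $l(\gamma)=\tau r^2$. This does not change the limits $b_j$ and $\zeta_j$.

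\medskip\noindent\emph{3. Eigenvalues.} List the outer coordinates first. By (\ref{step}) and (\ref{hol}), as $r\to0$,
$$M=\mat{1+r^2P+o(r^2)&rQ+o(r)\\rQ'+o(r)&e^{i\omega}+o(1)},\qquad Q=2ie^{i\omega}\mat{\bar\zeta_+\\-\bar\zeta_-},\qquad Q'=\mat{\zeta_-&\zeta_+}.$$
Here $P=P_0+\mathrm{diag}(\tau/2,-\tau/2)$, and $P_0$ is the outer part of
$$\sum_jb_je^{i\nu_j\eps_j}E_j+\sum_{j<k}H_{\nu_j}(\zeta_j)H_{\nu_k}(\zeta_k),$$
which is bounded independently of the angles. Let
$$F=P+\frac{QQ'}{1-e^{i\omega}}=P-\big(\cot(\omega/2)+i\big)\mat{\bar\zeta_+\zeta_-&|\zeta_+|^2\\-|\zeta_-|^2&-\bar\zeta_-\zeta_+}.$$
By the Schur complement formula, $r^{-4}\det(M-1-r^2\lambda)$ tends to $(e^{i\omega}-1)\det(F-\lambda)$, locally uniformly in $\lambda\in\C$. If $\lambda_1,\lambda_2$ are the eigenvalues of $F$, those of $M$ are therefore
$$1+r^2\lambda_1+o(r^2),\qquad1+r^2\lambda_2+o(r^2),\qquad e^{i\omega}+o(1).$$
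When the angles approach the chosen point of $\mathcal H$, the matrix $\tan(\omega/2)F$ tends to
$$\mat{-i\Im(\bar\zeta_+\zeta_-)&-|\zeta_+|^2\\|\zeta_-|^2&-i\Im(\bar\zeta_+\zeta_-)},$$
whose eigenvalues differ by $2i|\zeta_+\zeta_-|\neq0$. We can thus fix angles in $\mathcal O$ for which $\omega\neq0$ and $\Im\lambda_1\neq\Im\lambda_2$. For small $r$, the three eigenvalues of $M$ then have distinct arguments. The spectrum of an element of U(2,1) is invariant under $\lambda\mapsto1/\bar\lambda$, so they all have modulus $1$. Hence $\rho(\gamma)$ is regular elliptic.

For the last assertion, an open set of faithful elements lies in $\fF^T_{g,p}$. If it is non-empty, it contains the decorations $(\eps,s,\theta)$ for some fixed $s$ and all $(\eps,\theta)$ in a non-empty open set. It remains to note that a discrete and faithful representation of a free group maps no non-trivial element to an elliptic isometry.
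\end{proof}

\end{document}
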